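\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of the Equilibrium Trichotomy in Tirole's (1985) Model with a Dividend-Paying Asset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pham and Toda showed that Tirole's overlapping generations economy with a dividend-paying asset and over-accumulated capital is always in one of three regimes: capital collapse, bubble necessity, or indeterminacy. We give a short, self-contained proof of this theorem under the original assumptions. One induction based on the intermediate value theorem shows that the equilibrium prices form a nonempty compact interval. Every equilibrium converges because capital can cross the golden rule level upward at most once. The regime is then read off from the equilibrium with the highest price. No fixed point theorem is needed.
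\end{abstract}

\section{Introduction}

\citet{Tirole1985} added a long-lived asset to the growth model of \citet{Diamond1965} and classified the equilibria by comparing the interest rate with the growth rates of population and dividends. \citet{PhamTodaComment} found that this classification overlooks equilibria in which capital vanishes. The correct picture under capital over-accumulation is Theorem 2 of \citet{PhamToda}.\footnote{Result numbers refer to the revised version of that paper, whose title is given in the references.} It says that there is either a unique equilibrium, in which capital collapses; or a unique equilibrium, in which a bubble persists; or an interval of equilibria, of which only the highest has a persistent bubble.

Their proof, the only one we know, has many parts. Existence comes from the Arrow--Debreu theorem for truncated economies and Tychonoff's theorem. Each endpoint of the equilibrium set needs its own limit argument. Convergence takes four lemmas, three of which treat different patterns of the interest rate. A perturbation lemma identifies the upper endpoint, and two uniqueness results are taken from \citet{PhamTodaComment}.

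This paper proves the same theorem from the primitives of the model, in three steps.
\begin{enumerate}
\item \emph{Shooting.} Fix a large number $M$. The initial prices that keep the price per capita in $[0,M]$ through date $T$ form a compact interval, across which the date $T$ price rises from $0$ to $M$. These intervals are nested, and their intersection is the equilibrium set. This gives existence, compactness, and the ordering of equilibria together (Lemma \ref{lem:shoot}).
\item \emph{Crossing.} Once capital rises through the golden rule level, it is trapped above that level. Hence the price plus cumulated dividends is eventually monotone, which leads to convergence (Lemma \ref{lem:converge}).
\item \emph{The highest equilibrium.} It is the limit of paths whose price reaches $M$. Such paths avoid the trap, so it does too. It must therefore collapse or tend to the golden rule, and this determines the regime (Theorem \ref{thm:main}).
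\end{enumerate}

The theorem is due to Pham and Toda, and several ingredients of our proof have precedents. The ordering of equilibria goes back to \citet{Tirole1985}, the trap is used in \citet{PhamToda}, and shooting is a classical method. Our contribution is the induction in step (i), the monotone sequence in step (ii), and the argument in step (iii), which make the existence machinery, the case analysis of interest rates, and the perturbation lemma unnecessary. Related results include the long-run analysis of \citet{Bosi2018}, the bubble necessity theorem of \citet{HiranoToda2025}, and the classification for exchange economies in \citet{BosiLeVanPham}. Appendix \ref{sec:disc} gives the sources of the individual arguments.

\section{Model}\label{sec:model}

\subsection{Tirole's model}

Generation $t=0,1,\dotsc$ has $G^t$ members, where $G>0$. Each works one unit when young and has a continuous, quasi-concave, strictly increasing utility function $U$ on $\mathbb{R}_{++}^2$. A competitive firm with technology $F(K,L)\ge 0$ rents capital at $R_t$ and hires labor at $w_t$. Capital depreciates fully. One unit of an asset pays dividends $D_t\ge 0$ and trades at $P_t\ge 0$. A young agent chooses investment $i_t\ge 0$ and shares $x_t\in\mathbb{R}$, and consumes
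\[
c_t^y=w_t-i_t-P_tx_t,\qquad c_{t+1}^o=R_{t+1}i_t+(P_{t+1}+D_{t+1})x_t.
\]
The initial old own the asset and the capital stock $K_0>0$, and consume the proceeds. In an \emph{equilibrium}, agents and the firm optimize, $L_t=G^t$, $G^ti_t=K_{t+1}$, $G^tx_t=1$, and the goods market clears.

Write $(k_t,p_t,d_t)=(K_t,P_t,D_t)/G^t$ and $f(k)=F(k,1)$. The words ``increasing'' and ``decreasing'' are meant weakly. Together with the time invariance of $U$, $F$, and $G$, the following are Assumptions 1--4 of \citet{PhamToda}. We maintain them throughout.

\begin{asmp}\label{asmp:f}
$F$ is concave, has constant returns to scale, and is $C^2$ with positive partial derivatives on $\mathbb{R}_{++}^2$. Moreover, $f''<0$, $f'(0)=\infty$, and $f'(\infty)<G$.
\end{asmp}

\begin{asmp}\label{asmp:s}
For all $w,R>0$, the function $s\mapsto U(w-s,Rs)$ has a unique maximizer $s(w,R)\in(0,w)$. It increases strictly with $w$ and weakly with $R$.
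\end{asmp}

\begin{asmp}\label{asmp:d}
$\sum_{t=1}^\infty d_t<\infty$.
\end{asmp}

\subsection{Equilibrium system}

The wage function $\omega(k)=f(k)-kf'(k)$ is increasing and satisfies $0<\omega<f$. For $k,x>0$, define
\[
r(k)=\frac{f'(k)}{G},\qquad S(k,x)=s(\omega(k),f'(x))-Gx,\qquad \pi(k)=S(k,k).
\]
Thus $S(k,x)$ is the saving left for the asset when capital moves from $k$ to $x$. It is increasing in $k$ and strictly decreasing in $x$. The next two lemmas are routine.

\begin{lem}[Equilibrium system]\label{lem:system}
Equilibria correspond one-to-one to sequences $\{(k_t,p_t)\}_{t=0}^\infty$ that start from the given $k_0$ and satisfy $k_t>0$, $p_t\ge 0$, and
\begin{equation}\label{eq:system}
p_t=S(k_t,k_{t+1}),\qquad p_{t+1}=r(k_{t+1})p_t-d_{t+1}.
\end{equation}
The interest rate is $R_t=f'(k_t)$.
\end{lem}

\begin{lem}[Sign rule]\label{lem:g}
$S$ is continuous. For $k>0$ and $p\ge 0$, let $g(k,p)$ be the solution $x>0$ of $S(k,x)=p$, and set $g(k,p)=0$ if there is none. Then
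\begin{equation}\label{eq:sign}
\sgn\bigl(g(k,p)-c\bigr)=\sgn\bigl(S(k,c)-p\bigr)\quad\text{for all } c>0.
\end{equation}
The function $g$ is continuous, increasing in $k$, and decreasing in $p$, and $g(k,0)>0$.
\end{lem}

Where it is positive, $g$ is the law of motion in \citet{PhamToda}. An equilibrium is determined by $p_0$, and we write $\cP_0$ for the set of equilibrium values of $p_0$. By \eqref{eq:sign}, $g(k,0)-k$ has the sign of $\pi(k)$, so the steady states without the asset form the set
\[
\cK^*=\{k>0:g(k,0)=k\}=\{k>0:\pi(k)=0\}.
\]
Let $k_g$ be the golden rule capital, $r(k_g)=1$, and put $p_g=\pi(k_g)$. If $p_g>0$, then $(k_g,p_g)$ is the only solution of $k=g(k,p)$ and $f'(k)=G$.

Along an equilibrium, write $r_t=r(k_t)$. The fundamental value and the bubble per capita are
\[
v_t=\sum_{n>t}\frac{d_n}{r_{t+1}\dotsb r_n},\qquad b_t=p_t-v_t.
\]
Iterating the second equation of \eqref{eq:system} gives $v_t\le p_t$. Since $v_t$ obeys that equation too,
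\begin{equation}\label{eq:b}
0\le b_t=b_0r_1\dotsb r_t\le p_t.
\end{equation}
The equilibrium is \emph{bubbly} if $b_0>0$ and \emph{bubbleless} if $b_0=0$. It is \emph{asymptotically bubbly} if $\liminf b_t>0$ and \emph{asymptotically bubbleless} otherwise.

\section{Global characterization of equilibria}\label{sec:main}

\subsection{Existence and ordering}

Since $f(k)/k\to f'(\infty)<G$, we can fix $\kappa\ge\max\{k_0,k_g\}$ with $f(\kappa)\le G\kappa$. Put $M=G\kappa$. Saving is less than the wage, so
\begin{equation}\label{eq:bound}
S(k,x)<M-Gx\quad\text{for } k\le\kappa,\ x>0.
\end{equation}
In particular, $p_g<M$. By \eqref{eq:sign}, we also have $g(k,p)<\kappa$ and $g(k,M)=0$ for $k\le\kappa$.

Now choose any $p_0\in[0,M]$, set $r(0)=\infty$, and iterate
\begin{equation}\label{eq:shoot}
k_{t+1}=g(k_t,p_t),\qquad p_{t+1}=r(k_{t+1})p_t-d_{t+1}
\end{equation}
until the price leaves $[0,M]$. Because $g(k,0)>0$, the product $\infty\cdot 0$ never arises. If $k_{t+1}=0$, then $p_{t+1}=\infty$ and the iteration stops. Hence capital lies in $(0,\kappa]$ as long as the price lies in $[0,M]$. Let $I_T$ be the set of $p_0$ for which $p_0,\dots,p_T\in[0,M]$.

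\begin{lem}[Nested intervals]\label{lem:shoot}
Each $I_T$ is a nonempty compact interval. On $I_T$, both $k_T$ and $p_T$ are continuous in $p_0$, $k_T$ is decreasing, and $p_T$ is increasing, with $p_T=0$ at the left endpoint and $p_T=M$ at the right endpoint. Moreover, $\cP_0=\bigcap_T I_T$.
\end{lem}

Consequently, $\cP_0=[\underline{p}_0,\bar{p}_0]$ is a nonempty compact interval, and $\max I_T\downarrow\bar{p}_0$.

\subsection{Long-run behavior}

Consider the open set
\[
Q=\{(k,p):k>k_g,\ p<p_g\}.
\]
If $(k_t,p_t)\in Q$ and $p_t\ge 0$, then $S(k_t,k_g)\ge p_g>p_t$. Thus $k_{t+1}>k_g$ by \eqref{eq:sign}, and so $r(k_{t+1})<1$ and $p_{t+1}\le p_t$. Therefore $Q$ is a \emph{trap}: a path of \eqref{eq:shoot} that enters $Q$ never leaves it.

\begin{lem}[Convergence]\label{lem:converge}
In every equilibrium, $(k_t,p_t)$ converges either to $(k_g,p_g)$ or to $(k,0)$ with $k\in\{0\}\cup\cK^*$.
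\end{lem}

The next lemma translates limits and rankings into statements about bubbles.

\begin{lem}[Bubbles]\label{lem:bubble}
The following hold in equilibrium.
\begin{enumerate}
\item\label{b1} If $p_t\to p>0$, then $b_t\to p$.
\item\label{b2} If $\lim k_t<k_g$, then $b_0=0$.
\item\label{b3} If $p_0<p_0'$ are equilibria, then $b_0<b_0'$ and $b_0b_t'\ge b_0'b_t$ for all $t$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{b1} For large $t$ and all $n>t$, \eqref{eq:system} gives $r_{t+1}\dotsb r_n\ge p_n/p_t\ge 1/2$. Hence $v_t\le 2\sum_{n>t}d_n\to 0$.

\ref{b2} Here $r_1\dotsb r_t\to\infty$, while $b_0r_1\dotsb r_t\le M$ by \eqref{eq:b}.

\ref{b3} Lemma \ref{lem:shoot} gives $r_t'\ge r_t$ for all $t$. Hence $v_0'\le v_0$, so $b_0'>b_0$. The second claim follows from \eqref{eq:b}.
\end{proof}

\subsection{Trichotomy}

\begin{thm}[{\citealp[Theorem 2]{PhamToda}}]\label{thm:main}
Let Assumptions \ref{asmp:f}--\ref{asmp:d} hold. Assume that $g(k,0)>k$ for all sufficiently small $k>0$ and that $f'(k)<G$ on $\cK^*$. Then $p_g>0$, and for each $k_0>0$ the economy is in exactly one of three regimes.
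\begin{enumerate}
\item\label{t1} (Capital collapse) $\cP_0$ is a single point. The equilibrium is bubbleless, and $(k_t,p_t,R_t)\to(0,0,\infty)$.
\item\label{t2} (Bubble necessity) $\cP_0$ is a single point. The equilibrium is asymptotically bubbly, and $(k_t,p_t,R_t)\to(k_g,p_g,G)$.
\item\label{t3} (Indeterminacy) $\cP_0=[\underline{p}_0,\bar{p}_0]$ with $\underline{p}_0<\bar{p}_0$, and:
\begin{enumerate}[(a)]
\item every equilibrium with $p_0>\underline{p}_0$ is bubbly;
\item every equilibrium with $p_0<\bar{p}_0$ is asymptotically bubbleless, and $(k_t,p_t,R_t)\to(k,0,f'(k))$ for some $k\in\cK^*$;
\item the equilibrium with $p_0=\bar{p}_0$ is asymptotically bubbly, and $(k_t,p_t,R_t)\to(k_g,p_g,G)$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}
The proof shows a little more. Replace the two hypotheses on $g(k,0)$ and $\cK^*$ by the single inequality $g(k_g,0)>k_g$, that is, $p_g>0$. Then $k_g\notin\cK^*$, and Step 1 in Appendix \ref{subsec:main} leaves the highest equilibrium two possible limits: $(k_g,p_g)$, or $(k,0)$ with $k<k_g$. Steps 2 and 3 apply to these limits unchanged. The theorem thus remains true if the limit in regime \ref{t1} is replaced by $(k,0,f'(k))$ for some $k\in\{0\}\cup\cK^*$ with $k<k_g$.
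\end{rem}

\appendix

\section{Proof of \S\ref{sec:model} results}

\subsection{Proof of Lemma \ref{lem:system}}

In an equilibrium, $f'(0)=\infty$ rules out $K_t=0$, and the firm's first-order conditions give $R_t=f'(k_t)$ and $w_t=\omega(k_t)$. Since $i_t>0$, the young can make small swaps between capital and the asset, in either direction, without changing $c_t^y$. Optimality therefore requires $P_{t+1}+D_{t+1}=R_{t+1}P_t$, which is the second equation of \eqref{eq:system}. Consumption is then $(w_t-s,R_{t+1}s)$ with $s=i_t+P_tx_t$, so the young choose $s=s(w_t,R_{t+1})$. Market clearing gives $s=Gk_{t+1}+p_t$, which is the first equation.

Conversely, given a solution of \eqref{eq:system}, define $R_t,w_t$ as above and set $i_t=Gk_{t+1}$ and $x_t=G^{-t}$. The firm optimizes by concavity, and the young optimize by the preceding computation. In total, the young consume $w_tL_t-K_{t+1}-P_t$ and the old consume $R_tK_t+P_t+D_t$. These sum to $F(K_t,L_t)+D_t-K_{t+1}$, so the goods market clears. \qed

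\subsection{Proof of Lemma \ref{lem:g}}

Fix $(w,R)$, let $s_0=s(w,R)$, and take a small $\epsilon>0$. The objective $U(w-s,Rs)$ is strictly larger at $s_0$ than at $s_0\pm\epsilon$, and this persists for nearby $(w,R)$. By quasi-concavity, the maximizer then stays within $\epsilon$ of $s_0$. Hence $s$ and $S$ are continuous.

The function $S(k,\cdot)$ is strictly decreasing and tends to $-\infty$. It is positive near $0$, because $S(k,x)\ge s(\omega(k),f'(1))-Gx$ for $x\le 1$. So either $S(k,x)=p$ has exactly one solution, or $p>0$ and $S(k,x)<p$ for all $x$. In both cases \eqref{eq:sign} holds, and $g(k,0)>0$. By \eqref{eq:sign}, the sets $\{g>c\}$ and $\{g<c\}$ are relatively open for all $c>0$, so $g$ is continuous. Again by \eqref{eq:sign}, the inequality $g>c$ is preserved when $k$ rises or $p$ falls, which gives monotonicity. \qed

\section{Proof of \S\ref{sec:main} results}

\subsection{Proof of Lemma \ref{lem:shoot}}

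The claims about $I_T$ are clear for $I_0=[0,M]$. Suppose they hold for $T$. On $I_T$, the function $k_{T+1}=g(k_T,p_T)$ is continuous and decreasing. Hence
\[
p_{T+1}=r(k_{T+1})p_T-d_{T+1}
\]
is increasing. It is continuous as a map into $(-\infty,\infty]$, because $p_T>0$ wherever $k_{T+1}=0$. At the left endpoint of $I_T$ it equals $-d_{T+1}\le 0$. At the right endpoint it equals $\infty$, because $g(k_T,M)=0$. By the intermediate value theorem, the set $I_{T+1}$ on which $0\le p_{T+1}\le M$ is a nonempty compact interval, and $p_{T+1}$ takes the values $0$ and $M$ at its left and right endpoints. This completes the induction.

If $p_0\in\bigcap_T I_T$, then $k_t>0$ and $p_t\ge 0$ for all $t$, so the path solves \eqref{eq:system}. Conversely, an equilibrium solves \eqref{eq:shoot}, and by \eqref{eq:bound} and induction it has $k_t\le\kappa$ and $p_t<M$ for all $t$. \qed

\subsection{Proof of Lemma \ref{lem:converge}}

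Since $p_t=S(k_t,k_{t+1})$, the monotonicity of $S$ gives, for every level $c>0$,
\begin{align}
k_t\le c<k_{t+1}&\implies p_t<\pi(c),\label{eq:up}\\
k_t>c\ge k_{t+1}&\implies p_t\ge\pi(c).\label{eq:down}
\end{align}
If $k_t\le k_g<k_{t+1}$, then $p_{t+1}\le p_t<p_g$ by \eqref{eq:system} and \eqref{eq:up}, so the path enters the trap $Q$. Therefore either $k_t>k_g$ for all large $t$, or $k_t\le k_g$ for all large $t$. The bounded sequence
\[
p_t+d_1+\dots+d_t
\]
has increments $(r_t-1)p_{t-1}$, so it is eventually monotone. By Assumption \ref{asmp:d}, $p_t$ converges to some $p\ge 0$.

If $p>0$, then $r_t=(p_t+d_t)/p_{t-1}\to 1$. Hence $k_t\to k_g$ and $p=S(k_g,k_g)=p_g$.

Suppose $p=0$. A level $c$ strictly between $\liminf k_t$ and $\limsup k_t$ would be crossed infinitely often in both directions. Then \eqref{eq:up} would give $\pi(c)>0$, and \eqref{eq:down} would give $\pi(c)\le 0$. Hence $k_t$ converges to some $k\in[0,\kappa]$. If $k>0$, then $\pi(k)=\lim S(k_t,k_{t+1})=0$, so $k\in\cK^*$. \qed

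\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:main}

By hypothesis, the continuous function $\pi$ is positive near $0$ and has no zero in $(0,k_g]$. Thus $p_g>0$ and $\cK^*\subset(k_g,\infty)$. Let bars denote the variables of the equilibrium starting at $\bar{p}_0=\max\cP_0$.

\paragraph{Step 1: the highest equilibrium avoids the trap.}
Suppose $(\bar{k}_t,\bar{p}_t)\in Q$ for some $t$. The set $Q$ is open, $(k_t,p_t)$ is continuous on $I_t$, and $\max I_T\downarrow\bar{p}_0$. So for large $T\ge t$, the path starting at $\max I_T$ is also in $Q$ at date $t$. It stays in $Q$ through date $T$, and so has $p_T<p_g<M$. This contradicts Lemma \ref{lem:shoot}, by which $p_T=M$.

Since $Q$ contains every point $(k,0)$ with $k>k_g$, Lemma \ref{lem:converge} leaves two possible limits for $(\bar{k}_t,\bar{p}_t)$, namely $(0,0)$ and $(k_g,p_g)$.

\paragraph{Step 2: the limit is $(0,0)$.}
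Then $\bar{b}_0=0$ by Lemma \ref{lem:bubble}\ref{b2}. By Lemma \ref{lem:bubble}\ref{b3}, any other equilibrium would have $b_0<0$, which is impossible. This is regime \ref{t1}.

\paragraph{Step 3: the limit is $(k_g,p_g)$.}
Then $\bar{b}_t\to p_g>0$ by Lemma \ref{lem:bubble}\ref{b1}. If $\cP_0$ is a single point, this is regime \ref{t2}. Otherwise \ref{t3}(c) holds, and \ref{t3}(a) follows from Lemma \ref{lem:bubble}\ref{b3}.

For \ref{t3}(b), take an equilibrium with $p_0<\bar{p}_0$. Its capital does not vanish, because $k_t\ge\bar{k}_t$ by Lemma \ref{lem:shoot}. Nor does it converge to $(k_g,p_g)$. If it did, then $b_t\to p_g$, and letting $t\to\infty$ in $b_0\bar{b}_t\ge\bar{b}_0b_t$ would contradict $b_0<\bar{b}_0$. By Lemma \ref{lem:converge}, its limit is $(k,0)$ with $k\in\cK^*$, and $0\le b_t\le p_t\to 0$.

\medskip
In each case the limit of $R_t=f'(k_t)$ follows from that of $k_t$, and the three regimes are plainly mutually exclusive. \qed

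\section{Detailed discussion of the literature}\label{sec:disc}

Table \ref{t:compare} shows which parts of the original proof are replaced by which arguments. None of the results in its middle column is assumed above.

\begin{table}[!htb]
\centering\small
\begin{tabular}{lll}
\toprule
Task & \citet{PhamToda} & This paper\\
\midrule
Existence & Proposition 2.1, Lemma A.1 & Lemma \ref{lem:shoot}\\
Compact interval, ordering & Proposition 2.3 & Lemma \ref{lem:shoot}\\
Convergence & Proposition 3.1, Lemmas B.1--B.4 & Lemma \ref{lem:converge}\\
Uniqueness statements & Two lemmas quoted from their comment & Lemma \ref{lem:bubble}\\
Upper endpoint & Lemmas 3.1 and B.5 & Step 1\\
\bottomrule
\end{tabular}
\caption{The two proofs of the trichotomy.}\label{t:compare}
\end{table}

\paragraph{Existence and ordering.}
Proposition 2.1 of \citet{PhamToda} proves existence without monotone saving, so it is more general than the existence part of Lemma \ref{lem:shoot}. The trichotomy assumes monotone saving and does not need that generality. The interval property and the ordering originate in Lemmas 4, 6, and 10 of \citet{Tirole1985}.

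\paragraph{Convergence.}
Lemmas 2 and 3 of \citet{Tirole1985} and Lemmas B.2--B.4 of \citet{PhamToda} sort paths according to whether and when the interest rate falls. We track only the side of $k_g$ on which capital lies. The invariance of regions such as $Q$ is used by \citet{PhamToda} in Lemma B.5 and in the proof of Theorem 5. The last paragraph of our proof of Lemma \ref{lem:converge} is a condensed form of their Lemma B.1.

\paragraph{Bubbles.}
Lemma \ref{lem:bubble} collects known arguments. The estimate in part \ref{b1} appears in Lemma B.2 of \citet{PhamToda} and is close to the criterion of \citet[Proposition 7]{Montrucchio2004}. Part \ref{b2} is the argument of \citet[Lemma 2.3]{PhamTodaComment}. Part \ref{b3} applies to bubbles the ratio comparison that their Lemma A.3 applies to prices; see also Lemma 5 of \citet{Tirole1985}.

\end{document}
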